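\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\cR}{\mathcal R}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf Five digit amplitude ratios for the 2D\\[2mm] four state Potts model}
\vskip 4mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the universal combinations of the susceptibility, second moment correlation length, magnetization and specific heat amplitudes of the two dimensional $q=4$ Potts model to about five significant digits. We derive the short distance expansion of the spin correlators in both phases and join it, by a Borel sum rule, to the form factors of all states below the four-kink threshold. No parameter is fitted. In particular $\Gamma_+/\Gamma_-=3.92706(14)$ and $f_{2,+}/f_{2,-}=1.95311(6)$, where the errors estimate the effect of the truncations. The two-kink values used so far as a reference are off by up to $4.5\%$.
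\end{abstract}

\noindent{\sl Keywords: four state Potts model, amplitude ratios, twist fields, sum rules.}

\section{Introduction}

The critical exponents and the conformal invariance of the two dimensional four state Potts model have recently been proved~\cite{rig}. Its universal amplitude ratios, on the other hand, are still known only to a few percent.

On the lattice the obstacle is the marginal operator, which produces large logarithmic corrections~\cite{log}. M.Caselle, R.Tateo and S.Vinti~\cite{ctv} measured eight amplitude combinations with errors between $9\%$ and $30\%$. For the susceptibility ratio they found $R_\chi=3.14(70)$. Later studies gave $3.5(4)$~\cite{eg} and $6.49(44)$~\cite{sbb}. The Baxter--Wu model, which belongs to the same universality class and has no logarithms, gives $3.9(1)$~\cite{sj} and, very recently, $3.99(12)$~\cite{mps}.

All these works use as a reference the field theory values of G.Delfino and J.L.Cardy~\cite{dc} (see also~\cite{dbc,dg}), for instance $R_\chi=4.013$. These come from a spectral series truncated at two kinks. The neglected states matter at short distance, and their effect could only be guessed from other correlators.

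In this paper we take them into account by computing the short distance behaviour directly. The idea of joining conformal perturbation theory with form factors is due to Al.B.Zamolodchikov~\cite{z91}, and was applied to the three state Potts correlators in~\cite{cdgjm}. Two difficulties arise at $q=4$.

The first is that the low temperature correlator involves spin components which cannot all be written as exponentials of one boson. We treat them as twist fields of non-commuting $SU(2)$ rotations. In this way all the correlators become special values of a single function, whose expansion, eq.~(\ref{ope}), is our main analytic result.

The second is that a direct matching of the two expansions is not precise enough. We use instead a Borel sum rule of the kind introduced in QCD in~\cite{svz}, with a weight which suppresses both the omitted states and the first omitted powers.

The results are listed in table~3. For $R_\chi$ the uncertainty is several hundred times smaller than in the best simulations. We work within integrable field theory, and take as input the standard exact results stated in sects.~2 and~5. Our errors are estimates of truncation effects and not rigorous bounds; we test them on three moments whose exact values are known. No simulation or computer code was used: the numbers follow from short sums evaluated by hand, and we list the partial results.

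Sect.~2 collects the facts we need about the scaling limit. The observables and the ratios are defined in sects.~3 and~4. The large and short distance expansions are derived in sects.~5 and~6 and combined in sect.~7, where the errors are also discussed. Sect.~8 contains the comparison with earlier work, and sect.~9 some final comments.

\section{The Model}

The lattice action is $-\beta\sum_{\langle x,x'\rangle}\delta_{s(x),s(x')}$ with $s(x)=0,1,2,3$. We set $t=(\beta_c-\beta)/\beta_c$ and $\sigma_\alpha=\delta_{s,\alpha}-\frac14$, and call $0$ the majority spin of the ordered phase. We introduce three Ising variables
\begin{equation}
\eta_a=2(\sigma_0+\sigma_a)\quad(a=1,2,3),\qquad \sigma_0=\tfrac14(\eta_1+\eta_2+\eta_3).
\label{eta}
\end{equation}

As $t\to0$ the marginal coupling flows to zero, and both phases are described by the sine-Gordon theory~\cite{dc,dg}
\begin{equation}
\int d^2x\Big[\frac1{4\pi}(\nabla\varphi)^2-2\mu\cos\varphi\Big]
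\end{equation}
in the vacuum $\varphi=0$. The field $V_b=e^{ib\varphi}$ has dimension $b^2/2$ and is normalized by $V_b(x)V_{-b}(0)\sim|x|^{-b^2}$. The variable $\eta_3$ is proportional to $\cos\frac\varphi2$ for $t<0$ and to $\sin\frac\varphi2$ for $t>0$, with the same constant at dual temperatures~\cite{dg}.

At this coupling the theory has an $SU(2)$ symmetry~\cite{su2}, and $V_b$ is the twist field of a rotation by $2\pi b$ around the third axis. Let $T_{\bf n}$ be the image of $V_{1/2}$ under a rotation which takes this axis to the unit vector ${\bf n}$, so that $T_{\bf n}^\dagger=T_{-\bf n}$. The Potts model is the orbifold by the rotations of angle $\pi$ around the three axes, and permuting the $\eta_a$ amounts to permuting the axes~\cite{orb}. Hence in the ordered phase $\eta_a\propto T_{{\bf e}_a}+T_{-{\bf e}_a}$.

The spectrum consists of a triplet $L_a$ (the kinks), whose mass $M$ we set to $1$, and a singlet $H$ of mass $\sqrt3$. All triplet pairs scatter with the amplitude~\cite{su2}
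\begin{equation}
S(\theta)=\frac{\sinh\theta+i\sqrt3/2}{\sinh\theta-i\sqrt3/2}\ .
\end{equation}
The fusions $L_aL_a\to H$, $L_1L_2\to L_3$ and $L_aH\to L_a$ occur at $\theta=i\pi/3$, $2\pi i/3$ and $5\pi i/6$.

Let $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. The vacuum energy density is $-M^2/(4\sqrt3)$, and~\cite{z95}
\begin{equation}
\mu=\frac{\gamma(\frac14)}{\pi}\,\kappa^{3/2},\qquad
\kappa=\frac{\sqrt\pi\,\Gamma(\frac23)}{2\,\Gamma(\frac16)}=0.21559246 .
\end{equation}
We also need two expectation values. From~\cite{lz}, $\vev{V_b}=\kappa^{b^2/2}g(b)$, where $g$ is the analytic continuation of
\begin{equation}
\log g(b)=\int_0^\infty\frac{du}u\left[\frac{\sinh^2\frac{bu}2}{2\sinh\frac u4\,\sinh u\,\cosh\frac{3u}4}-\frac{b^2}2e^{-2u}\right].
\label{g}
\end{equation}
From eq.~(1.3) of~\cite{fflzz}, in our normalization,
\begin{equation}
\frac{\vev{(\partial\varphi)^2(\bar\partial\varphi)^2V_b}}{\vev{V_b}}=-\frac{16\kappa^4\,\Pi(b)}{(4-b^2)^2},\qquad
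\Pi(b)=\prod_\pm\gamma(\tfrac16\pm\tfrac b3)\,\gamma(\tfrac13\pm\tfrac b3).
\label{desc}
\end{equation}

\section{The observables}

\subsection{Spin correlators}

By $SU(2)$ invariance the function
\begin{equation}
G(r;w)=\frac{\vev{T_{\bf n}(x)\,T_{-{\bf n}'}(0)}}{\vev{V_{1/2}}^2}
\end{equation}
depends only on $r=|x|$ and $w={\bf n}\cdot{\bf n}'$. We define
\begin{align}
G_+&=\tfrac12\,[G(r;1)-G(r;-1)],\nonumber\\
G_-&=\tfrac16\,[G(r;1)+G(r;-1)+4G(r;0)]-1,\label{chan}\\
G_t&=\tfrac12\,[G(r;1)+G(r;-1)]-G(r;0).\nonumber
\end{align}
Let $m=\vev{\sigma_0}=\frac34\vev{\eta_a}$ be the magnetization at $-|t|$. From eq.~(\ref{eta}), the connected correlator of $\sigma_0$ is $\frac13m^2G_+$ for $t>0$ and $m^2G_-$ for $t<0$. For $t<0$ the correlator of $\sigma_1-\sigma_2$ is $\frac89m^2G_t$, and the connected correlator of $\sigma_1$ is $m^2(\frac19G_-+\frac8{27}G_t)$.

\subsection{Susceptibilities and second moment lengths}

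Each function in (\ref{chan}) has a spectral representation with a positive measure in the squared invariant mass $s$:
\begin{equation}
G_j(r)=\frac1\pi\int d\rho_j(s)\,K_0(\sqrt s\,r),\qquad
I_k^j=\int\frac{d\rho_j(s)}{s^k}\quad(k=1,2).
\label{spec}
\end{equation}
Its Fourier transform is $2\int d\rho_j/(s+p^2)$. The high temperature, longitudinal and transverse susceptibilities, and the second moment correlation lengths, are therefore
\begin{equation}
\chi=\tfrac23m^2I_1^+,\quad \chi_l=2m^2I_1^-,\quad \chi_t=\tfrac{16}9m^2I_1^t,\quad
\xi_{2,\pm}^2=I_2^\pm/I_1^\pm .
\end{equation}

\subsection{Critical amplitudes}

With $\ell=-\log|t|$ the amplitudes are defined by
\begin{gather*}
m\simeq B|t|^{\frac1{12}}\ell^{-\frac18},\qquad
\chi,\chi_l\simeq\Gamma_\pm|t|^{-\frac76}\ell^{\frac34},\\
\xi_2\simeq f_{2,\pm}|t|^{-\frac23}\ell^{\frac12},\qquad
C\simeq\frac{A}{\alpha}|t|^{-\alpha}\ell^{-1}.
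\end{gather*}
Here $\alpha=\frac23$, and $C$ is minus the second $t$ derivative of the reduced free energy per site. This is the normalization of~\cite{dc}. By duality $A$ is the same in the two phases. If $f_+$ is the amplitude of $1/M$, the vacuum energy gives the known relation~\cite{dc,sea}
\begin{equation}
\mathcal A\equiv Af_+^2=\frac{\alpha(1-\alpha)(2-\alpha)}{4\sqrt3}=\frac2{27\sqrt3}\ .
\end{equation}

\section{Amplitude ratios}

The eight combinations studied in~\cite{ctv} depend on only four moments:
\begin{align}
R_\chi&=\frac{\Gamma_+}{\Gamma_-}=\frac{I_1^+}{3I_1^-},&
R_\xi&=\frac{f_{2,+}}{f_{2,-}}=\Big(\frac{I_2^+I_1^-}{I_1^+I_2^-}\Big)^{1/2},\nonumber\\
R_1&=\frac{\Gamma_-}{f_{2,-}^2B^2}=\frac{2(I_1^-)^2}{I_2^-},&
R_2&=\frac{\Gamma_+}{f_{2,+}^2B^2}=\frac{2(I_1^+)^2}{3I_2^+},\label{ratios}\\
R_c^+&=\frac{A\Gamma_+}{B^2}=\tfrac23\mathcal AI_1^+,&
R_c^-&=\frac{A\Gamma_-}{B^2}=2\mathcal AI_1^-,\nonumber
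\end{align}
and $R_\xi^\pm=\sqrt A\,f_{2,\pm}=(\mathcal AI_2^\pm/I_1^\pm)^{1/2}$.

We add the ratio between the susceptibility of a minority spin and $\chi_l$, called $\Gamma_T/\Gamma_L$ in~\cite{eg,sbb,dbc}:
\begin{equation}
R_T=\frac19+\frac{8I_1^t}{27I_1^-}\ .
\label{rt}
\end{equation}

\section{The form factors}

We denote by $F$ the form factors of $V_{1/2}/\vev{V_{1/2}}$, with $\vev{\theta|\theta'}=2\pi\delta(\theta-\theta')$. General sine-Gordon formulae were given by F.A.Smirnov and S.Lukyanov~\cite{ff}. We need elementary expressions for the states with threshold below $4$, namely $L$, $H$, $LL$, $LH$, $LLL$, $HH$ and $LLH$.

Let $\cR$ solve $\cR(\theta)=S(\theta)\cR(-\theta)=\cR(2\pi i-\theta)$ with $\cR(\infty)=1$. In the physical strip it has a zero at $0$, a pole at $i\pi/3$, and no others. These conditions give
\begin{equation}
\frac{\cR'}{\cR}=\frac{\sqrt3}{2\pi}\frac{(\theta-i\pi)\cosh\theta}{\cosh^2\theta-\frac14}
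+\frac12\coth\frac\theta2-\frac{2\sinh\theta}{3(\cosh\theta-\frac12)}+\frac{\sinh\theta}{6(\cosh\theta+\frac12)}\ .
\end{equation}
Integrating from $+\infty$ we find, for $\Rea\theta\ge0$,
\begin{equation}
\cR(\theta)\cR(-\theta)=\frac{(\cosh\theta-1)(\cosh\theta+\frac12)^{1/3}}{(\cosh\theta-\frac12)^{4/3}}
\exp\Big[-\frac{2\sqrt3}\pi\sum_{n\ge1}\epsilon_n\frac{1+n\theta}{n^2}e^{-n\theta}\Big],
\label{mod}
\end{equation}
where $\epsilon_n=\pm1$ for $n\equiv\pm1\bmod 6$ and $\epsilon_n=0$ otherwise. We also use
\[
U(\theta)=\cR(\theta)\frac{\coth\frac{3\theta}2}{\cosh\frac\theta2},\qquad
\cR_H(\theta)=\cR(\theta+\tfrac{i\pi}6)\cR(\theta-\tfrac{i\pi}6),
\]
and the identities
\begin{equation}
\cR(\theta)\cR(\theta+i\pi)=\frac{\sinh\theta}{\sinh\theta-i\sqrt3/2},\qquad
U(\theta+\tfrac{i\pi}3)U(\theta-\tfrac{i\pi}3)=\frac{\cR(\theta)}{\cosh^2\frac\theta2}\ .
\label{ids}
\end{equation}

Set $c_{ij}=\cosh\frac{\theta_{ij}}2$ and $Z=\exp\big(-\frac1\pi\int_0^{\pi/3}\frac{u\,du}{\sin u}\big)=0.70093425$. The following form factors are known~\cite{ff,dg}; $F_{12}$ is given up to a constant phase.
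\begin{gather}
F_3=i\sqrt Z,\quad F_{33}=-Z\cR,\quad F_{11}=F_{22}=-\frac{\sqrt3\,Z\cR}{2c_{12}},\quad F_{12}=\frac{\sqrt3}2ZU,\nonumber\\
F_{333}=F_3^3\Big(1+\frac3{8c_{12}c_{13}c_{23}}\Big)\prod_{i<j}\cR(\theta_{ij}),\label{known}\\
F_{3333}=Z^2\Big(1+\frac{3(e_1^2e_4+e_3^2)}{\prod_{i<j}(e^{\theta_i}+e^{\theta_j})}\Big)\prod_{i<j}\cR(\theta_{ij}).\nonumber
\end{gather}
The $e_n$ are the elementary symmetric polynomials of the $e^{\theta_i}$.

For three particles we write $c=c_{12}$, $X=\cosh(\theta_3-\frac{\theta_1+\theta_2}2)$ and
\[
\Delta=(\cosh\theta_{13}+\tfrac{\sqrt3}2)(\cosh\theta_{23}+\tfrac{\sqrt3}2)=X^2+\sqrt3\,cX+c^2-\tfrac14 .
\]
The residues of (\ref{known}) at $i\pi/3$, divided by the coupling $(2\sqrt3)^{1/2}$, give $|F_H|^2=Z^3/3$ and
\begin{gather}
F_{3H}=F_3F_H\cR_H\,\frac{\cosh\theta+\sqrt3}{\cosh\theta+\sqrt3/2},\qquad
F_{HH}=\tfrac12F_H^2\,\cR\,U^2(\cosh\theta+\tfrac72),\nonumber\\
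F_{33H}=F_{33}F_H\cR_H(\theta_{13})\cR_H(\theta_{23})\Big[1+\frac{\sqrt3\,(c+\frac3{4c})X+3}\Delta\Big].
\end{gather}

It remains to find the form factors with a pair $a,b\in\{1,2\}$, which are antiperiodic in $\theta_1$ and $\theta_2$. Their poles and their factorization at large rapidity~\cite{dsc} leave
\begin{align}
F_{ab3}&=\tfrac12F_{ab}F_3\,U(\theta_{13})U(\theta_{23})\,(X+x_0c),\\
F_{abH}&=F_{ab}F_H\,\cR_H(\theta_{13})\cR_H(\theta_{23})\,(X^2+x_1cX+x_2c^2+x_3)/\Delta .
\end{align}
The four constants follow from the residues and eq.~(\ref{ids}).
\begin{description}
\item[1]] At $(\theta_1,\theta_2,\theta_3)=(\theta+\frac{i\pi}3,0,\theta-\frac{i\pi}3)$ the residue of $F_{ab3}$ must be one of the two-particle functions (\ref{known}). It has an extra pole at $\theta=i\pi$, where $(X,c)=(1,-\frac12)$, unless $x_0=2$.
\item[2]] The residue of $F_{11H}$ at $\theta_{12}=i\pi$ must be $i(1+S_{LH})F_H$, with $S_{LH}(\theta)=S(\theta+\frac{i\pi}6)S(\theta-\frac{i\pi}6)$. This gives $x_3=\frac12$.
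\item[3]] At $(\theta+\frac{2\pi i}3,0,\theta-\frac{i\pi}6)$ the residue of $F_{abH}$ must be proportional to $F_{ab}(\theta)$. The numerator must then vanish at $\theta=i\pi$ and $\theta=\frac{2\pi i}3$, that is at $(X,c)=(1,-\frac{\sqrt3}2)$ and $(\frac{\sqrt3}2,-\frac12)$. Hence $x_1=3\sqrt3$ and $x_2=4$.
\end{description}
For $F_{12H}$ the second condition is replaced by the fusion into $F_{3H}$ at $c=\frac12$, which gives the same constants.

The field $\cos\frac\varphi2$ couples to the states invariant under the three rotations by $\pi$, and $\sin\frac\varphi2$ to those which transform as $L_3$. The form factors of $\eta_1$ and $\eta_2$ follow by cyclic permutation. The measures $d\rho_j$ are thus obtained by integrating the following weights over the relative rapidities, with one factor $d\theta/2\pi$ for each.
\[
\begin{array}{c|c|c|c}
 & \rho_+ & \rho_- & \rho_t\\ \hline
L,\ H & Z & Z^3/3 & \\
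LL & |F_{12}|^2 & \frac16|F_{33}+2F_{11}|^2 & \frac12|F_{33}-F_{11}|^2\\
LH,\ HH & |F_{3H}|^2 & \frac12|F_{HH}|^2 & \\
LLL & |F_{113}|^2+\frac16|F_{333}|^2 & \frac19\,\Omega\,(\sum_aQ_a)^2 & \frac16\,\Omega\sum_{a<b}(Q_a-Q_b)^2\\
LLH & |F_{12H}|^2 & \frac16|F_{33H}+2F_{11H}|^2 & \frac12|F_{33H}-F_{11H}|^2
\end{array}
\]
Here $\Omega=\frac3{16}Z^3\prod_{i<j}|U(\theta_{ij})|^2$ and $Q_3=X+2c$, while $Q_1,Q_2$ are its cyclic permutations.

If only the first two lines are kept, we obtain $R_\chi=4.013$, $R_\xi=1.935$ and $R_T=0.129$. These are the values of~\cite{dc,dbc}.

\section{Short distance behaviour}

\subsection{The expansion for generic $w$}

Write $w=\cos\pi a$ and choose the third axis orthogonal to both ${\bf n}$ and ${\bf n}'$. The perturbation is a singlet, so it is still $\cos\varphi$. Both $T$'s now reverse the third axis. They are therefore twist fields for $\varphi\to-\varphi$, with weights $(\frac1{16},\frac1{16})$.

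In terms of Pauli matrices their total monodromy is
\[
(i{\bf n}\cdot\vec\sigma)(-i{\bf n}'\cdot\vec\sigma)=e^{i\pi a\sigma^z}.
\]
Thus at $\mu=0$ their product contains the families of $V_b$ with $b\in a+2\mathbb Z$. It also contains fields charged under rotations around the third axis, but these have no expectation value.

The correlators of two such twist fields are Gaussian on the double cover of the plane~\cite{twist}. Put the twist fields at $\pm r/2$ and set $z=\frac r2\cosh\zeta$ with $\Rea\zeta>0$. For $-\sum_jb_j\in a+2\mathbb Z$ the method of images gives
\begin{equation}
\Big\langle TT\prod_jV_{b_j}\Big\rangle_{\mu=0}=r^{-\frac14}\prod_j\big(r|\sinh\zeta_j|^2\big)^{-b_j^2/2}
\prod_{j<k}\left|\frac{\sinh\frac12(\zeta_j-\zeta_k)}{\sinh\frac12(\zeta_j+\zeta_k)}\right|^{b_jb_k}.
\label{cover}
\end{equation}

The coefficient of $V_b$ at order $\mu^n$ is obtained by placing $V_{-b}$ at infinity and integrating $n$ insertions of $V_{\pm1}$, with the integrals defined by analytic continuation~\cite{z91}. It is present for $b\in a+n+2\mathbb Z$. In (\ref{cover}) the field at infinity gives $2^{-b^2}r^{b^2/2}$, and a factor $e^{\pm b\Rea\zeta_j}$ for each insertion.

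Reversing a charge is the same as $\zeta_j\to-\zeta_j$. The sum over the signs therefore extends each integral to the whole cylinder $\zeta\sim\zeta+2\pi i$. Using $d^2z=\frac{r^2}4|\sinh\zeta|^2d^2\zeta$ and $y=\kappa r$, the $n$ insertions give $y^{3n/2}J_n(b)$, with $J_0=1$ and
\begin{equation}
J_n(b)=\frac1{n!}\Big(\frac{\gamma(\frac14)}{4\pi}\Big)^n\int\prod_jd^2\zeta_j\,e^{b\Rea\zeta_j}|\sinh\zeta_j|
\prod_{j<k}\left|\frac{\sinh\frac12(\zeta_j-\zeta_k)}{\sinh\frac12(\zeta_j+\zeta_k)}\right| .
\end{equation}

We now turn to the descendants. Those of level one are total derivatives. At level two, for central charge $1$, external weights $\frac1{16}$ and $h=b^2/4$, the Virasoro algebra fixes the coefficient of $L_{-2}V_b$ to be
\[
\frac{h(h-1)+\frac18(2h+1)}{(4h-1)^2}=\frac{2-b^2}{16(1-b^2)}\ .
\]
Up to total derivatives $L_{-2}V_b=-(1-b^2)(\partial\varphi)^2V_b$. We multiply the two chiral factors and use (\ref{desc}). With $\hat g(b)=2^{-b^2}g(b)$ and $N=g(\frac12)^{-2}$, the result is
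\begin{equation}
\begin{split}
G(r;\cos\pi a)=Ny^{-\frac14}\Big[&\sum_{n\ge0}\ \sum_{b\in a+n+2\mathbb Z}\hat g(b)\,J_n(b)\,y^{(b^2+3n)/2}\\
&+\sum_{b\in a+2\mathbb Z}\hat g(b)\,D(b)\,y^{b^2/2+4}+O(y^{11/2})\Big],
\end{split}
\label{ope}
\end{equation}
where
\begin{equation}
D(b)=-\frac{(2-b^2)^2\,\Pi(b)}{16\,(4-b^2)^2}\ .
\end{equation}

\subsection{The integrals}

In the variable $e^{2\zeta}$, $J_1$ is a complex beta integral:
\begin{equation}
J_1(b)=-\tfrac1{64}\,\gamma(\tfrac14)\,\gamma\big(\tfrac{b-1}4\big)\,\gamma\big(\tfrac{-b-1}4\big).
\end{equation}

For $J_2$ we set $\omega=\zeta_1+\zeta_2$, $Y=\sinh^2\frac\omega2$ and $v=\sinh^2\frac{\zeta_1-\zeta_2}2$. Then $\sinh\zeta_1\sinh\zeta_2=Y-v$, and
\begin{equation}
J_2(b)=\frac{\gamma(\frac14)^2}{32\pi^2}\int d^2\omega\,\frac{e^{b\Rea\omega}}{|Y|^{1/2}}\int d^2v\,\frac{|v-Y|}{|v|^{1/2}\,|1+v|}\ .
\end{equation}
The inner integral is a sum of two squared hypergeometric functions~\cite{df}. Their coefficients are read off at large $Y$ from the regions $v\sim1$ and $v\sim Y$:
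\[
-16\pi\gamma(\tfrac34)^2|Y|\,\big|{}_2F_1(-\tfrac12,\tfrac34;\tfrac54;-\tfrac1Y)\big|^2
+\tfrac{4\pi}9\gamma(\tfrac14)^2|Y|^{\frac32}\,\big|{}_2F_1(\tfrac12,-\tfrac34;\tfrac34;-\tfrac1Y)\big|^2 .
\]
On the half cylinder $\Rea\omega>0$ put $u=e^{-\omega}$, so that $Y=(1-u)^2/4u$, and expand
\begin{align*}
(1-u)^{\frac12}\,{}_2F_1(-\tfrac12,\tfrac34;\tfrac54;-\tfrac1Y)&=\textstyle\sum_n a_nu^n=1+\frac7{10}u+\frac{89}{120}u^2+\dots,\\
(1-u)\,{}_2F_1(\tfrac12,-\tfrac34;\tfrac34;-\tfrac1Y)&=\textstyle\sum_n a'_nu^n=1+u+\frac87u^2+\dots
\end{align*}
The angular integral removes the cross terms. Adding the other half cylinder, we obtain
\begin{equation}
J_2(b)=-\frac12\sum_{n\ge0}\frac{(n-\frac14)\,a_n^2}{(n-\frac14)^2-b^2/4}
+\frac{\gamma(\frac14)^4}{144}\sum_{n\ge0}\frac{(n-\frac12)\,a_n'^2}{(n-\frac12)^2-b^2/4}\ .
\end{equation}
The two numerators tend to $\gamma(\frac14)^4/36\pi$ and $4/\pi$, with corrections of order $n^{-2}$. Summing up to $n=10$ and using this behaviour for the tails gives
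\begin{equation}
\begin{aligned}
J_2(0)&=2.17012,& J_2(\tfrac12+\varepsilon)&=-\tfrac1{2\varepsilon}+0.64032+O(\varepsilon),\\
J_2(1)&=-0.70952,& J_2(\tfrac32+\varepsilon)&=\tfrac{49}{200\varepsilon}+0.29462+O(\varepsilon).
\end{aligned}
\end{equation}

\subsection{Logarithmic terms}

We need $a=0,\frac12,1$. At these points some exponents in (\ref{ope}) coincide and the corresponding coefficients have poles, so the limit must be taken in the sum.

Let $\varrho=\frac16\gamma(\frac16)\gamma(\frac13)=1.6259637$, and let $\gamma_E$ be Euler's constant. From (\ref{g}) one finds $g(\frac12)=1.2016860$ and
\begin{gather*}
\hat g(1)=2\varrho/\gamma(\tfrac14),\qquad \hat g(\tfrac32)=\varrho\,\hat g(\tfrac12),\\
(\log\hat g)'(\tfrac12)=\tfrac12\gamma_E-\tfrac13\log2,\qquad(\log\hat g)'(1)=\gamma_E-\tfrac13\log2,\\
\frac{\hat g(\frac32+x)}{\hat g(\frac32-x)}=4^x\,\frac{\Gamma(1-2x)\,\Gamma(1+\frac x2)}{\Gamma(1+2x)\,\Gamma(1-\frac x2)}\ .
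\end{gather*}
Up to terms which vanish with $\varepsilon$, the remaining singular coefficients are
\begin{align*}
J_1(1+\varepsilon)&=\tfrac{\gamma(1/4)}{4\varepsilon}\,[1+(\log2-1)\varepsilon],\\
\hat g(2+\varepsilon)&=-\tfrac{\gamma(1/4)}{4\varepsilon}\,[1+(3\gamma_E-\log2)\varepsilon]\,\hat g(1-\varepsilon),\\
\hat g(\tfrac52+\varepsilon)&=\tfrac1{2\varepsilon}\,[1+(3\gamma_E-4)\varepsilon]\,\hat g(\tfrac12-\varepsilon),\\
D(\tfrac12+\varepsilon)&=\tfrac{49\varrho}{200\varepsilon}\,[1-\tfrac{64}{105}\varepsilon].
\end{align*}

At $a=0$ the poles of $J_1(\pm1)$ cancel those of $\hat g(\pm2)$. At $a=1$ the poles at $b=\pm2$ cancel each other. At $a=\frac12$ the pole of $J_2(\frac12)$ cancels that of $\hat g(\frac52)$, and the pole of $J_2(-\frac32)$ cancels that of $D(\frac12)$. The last cancellation is a sharp test, since it equates $a_1^2/2=49/200$ with a number obtained from (\ref{desc}).

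The finite parts give
\begin{align}
G(r;1)=Ny^{-\frac14}\big[&1-\varrho\,(\log y+0.653019)\,y^2+2.17012\,y^3-\tfrac9{16}\varrho^2y^4\big]+\dots,\nonumber\\
G(r;-1)=Ny^{\frac14}\big[&2.1982322-1.3519565\,y\nonumber\\
&-(2.33954\log y+1.58972)\,y^3\big]+\dots,\label{short}\\
G(r;0)=\frac{\sqrt N}{2^{1/4}}\,y^{-\frac18}\big[&1+\varrho\,y-1.841528\,y^{\frac32}+2.198490\,y^{\frac52}+(\log y-0.55141)\,y^3\nonumber\\
&+(0.79672\log y+0.88020)\,y^4\big]+\dots\nonumber
\end{align}
Up to logarithms, the first omitted terms are of order $y^{19/4}$, $y^{17/4}$ and $y^{35/8}$ respectively.

\section{Analysis of the results}

\subsection{The sum rule}

In each channel let $\Phi(\tau)=\int d\rho(s)\,e^{-s\tau}$, so that $I_k=\int_0^\infty d\tau\,\tau^{k-1}\Phi(\tau)$. We use this formula to define $I_k$ for all $k$ by analytic continuation. From (\ref{spec}),
\begin{equation}
\int_0^\infty dr\,r^{2k-1}G_j(r)=\frac{4^k\,\Gamma(k)}{4\pi}\,I_k^j .
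\label{mellin}
\end{equation}
Comparing the poles of the two sides, a term of $G_j$ contributes to the small $\tau$ expansion of $\Phi$ according to
\begin{equation}
y^{2p}\ \longrightarrow\ \frac{2\pi\,(4\kappa^2\tau)^p}{\Gamma(-p)}\ .
\label{borel}
\end{equation}
Logarithms are obtained by differentiating with respect to $p$.

The pole at $k=0$ shows that $I_0/2\pi$ is the constant term of $G_j$. The only constant is the $-1$ in (\ref{chan}), so that exactly
\begin{equation}
I_0^+=0,\qquad I_0^-=-2\pi,\qquad I_0^t=0 .
\label{exact}
\end{equation}

We now split the integral for $I_k$ at a point $\tau$, and add and subtract a combination of $\Phi(\tau)$ and $\Phi'(\tau)$. For any $p_0>0$ this gives the identity
\begin{equation}
I_k=\int d\rho(s)\,W_k(s)+\mathcal L_k[\Phi],
\label{rule}
\end{equation}
where
\begin{align}
W_k(s)&=\int_\tau^\infty du\,u^{k-1}e^{-su}+\tau^ke^{-s\tau}\,\frac{k+2p_0+s\tau}{(k+p_0)^2},\\
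\mathcal L_k[\Phi]&=\int_0^\tau du\,u^{k-1}\Phi(u)-\tau^k\,\frac{(k+2p_0)\Phi(\tau)-\tau\Phi'(\tau)}{(k+p_0)^2}\ .
\end{align}
The weight $W_k$ is positive and exponentially small on heavy states. On a power,
\begin{equation}
\mathcal L_k[\tau^p]=\frac{(p-p_0)^2}{(k+p)(k+p_0)^2}\,\tau^{k+p}.
\label{zero}
\end{equation}
The double zero removes both $\tau^{p_0}$ and $\tau^{p_0}\log\tau$. The first terms missing from (\ref{short}) have $p=\frac{17}8,\frac{35}{16},\frac{19}8$. We choose $p_0=\frac94$, which reduces the contribution of each of these powers by a factor larger than $600$ for $k=1,2$.

\subsection{Numerical evaluation}

The second term of (\ref{rule}) is computed from eqs.~(\ref{short}), (\ref{borel}) and (\ref{zero}). The first is computed from the weights of sect.~5 and eq.~(\ref{mod}).

We used the trapezoidal rule, with step $\delta=\frac12$ for two particles and $\delta=1$ for three. Since $W_k$ decays as a double exponential in the rapidities, about ten inequivalent nodes are enough for each integral.

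The only visible discretization error comes from the pole of $H$, at distance $\pi/3$ from the real axis. We corrected it by its residue. This adds $3e^{-2\pi^2/3\delta}$ times the contribution of the state in which the pair $LL$ is replaced by $H$ (twice as much if that state is $HH$). At $\tau=0.2$ the correction to $I_1$ is below $2\cdot10^{-6}$. All other singularities are at distance at least $\pi/2$.

Table~1 gives the individual contributions at $\tau=0.2$, and table~2 the totals for three values of $\tau$. Between $\tau=0.1$ and $\tau=0.4$ the short distance share of $I_1^-$ grows from $24\%$ to $60\%$, while the total changes by less than one part in $10^4$.

\begin{table}[htb]
\centering\small
\begin{tabular}{|c|r|r|r|r|r|r|}
\hline
 & $I_1^+$ & $I_1^-$ & $I_1^t$ & $I_2^+$ & $I_2^-$ & $I_2^t$\\
\hline
$L$, $H$ & 6358143 & 282763 & -- & 6971665 & 121904 & --\\
$LL$ & 70246 & 84493 & 5353 & 20878 & 22634 & 1193\\
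$LH$, $HH$ & 3941 & 40 & -- & 786 & 7 & --\\
$LLL$ & 707 & 1032 & 5 & 122 & 184 & 1\\
$LLH$ & 15 & 15 & 0 & 2 & 2 & 0\\
$\mathcal L_k$ & 753250 & 241638 & 32630 & 42097 & 11820 & 934\\
\hline
\end{tabular}
\caption{\sl Contributions to eq.~(\ref{rule}) at $\tau=0.2$, in units of $10^{-7}$.}
\end{table}

\begin{table}[htb]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\tau$ & $I_1^+$ & $I_1^-$ & $I_1^t$ & $I_2^+$ & $I_2^-$ & $I_2^t$\\
\hline
0.1 & 0.7186288 & 0.0609968 & 0.0037977 & 0.7035549 & 0.0156550 & 0.0002126\\
0.2 & 0.7186302 & 0.0609981 & 0.0037988 & 0.7035550 & 0.0156552 & 0.0002127\\
0.4 & 0.7186351 & 0.0609929 & 0.0038114 & 0.7035560 & 0.0156541 & 0.0002151\\
\hline
\end{tabular}
\caption{\sl The moments for three choices of $\tau$. Without truncations the three rows would coincide.}
\end{table}

\subsection{Systematic errors}

We take $\tau=0.2$ as our central choice. There are two sources of error.

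The omitted powers scale at least as $\tau^{k+17/8}$, up to logarithms. We estimate their effect as the difference between the last two rows of table~2, divided by $8$ for $k=1$ and by $16$ for $k=2$. At $\tau=0.1$ we neglect them. This step is an estimate and not a bound.

The omitted states have $s\ge16$ and give a positive contribution. In this range, going from $\tau=0.1$ to $\tau=0.2$ multiplies $W_1$ by at most $0.36$ and $W_2$ by at most $0.53$. Their contribution at $\tau=0.2$ is therefore at most $0.57$ (for $k=1$) or $1.13$ (for $k=2$) times its decrease between these two points. That decrease is the difference between the first two rows of table~2, up to the error just discussed.

Adding the two errors linearly, we obtain
\begin{equation}
\begin{aligned}
I_1^+&=0.718630(2),& I_1^-&=0.060998(2),& I_1^t&=0.003799(3),\\
I_2^+&=0.7035550(3),& I_2^-&=0.0156552(3),& I_2^t&=0.0002127(5).
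\end{aligned}
\label{moments}
\end{equation}

Eq.~(\ref{exact}) has not been used so far, and provides a test of these errors. The same calculation with $k=0$ and $\tau=0.2$ gives
\begin{align*}
I_0^+&=1.430465-1.430473=-8\cdot10^{-6},\\
I_0^-&=0.164838-6.448025=-2\pi-2\cdot10^{-6},\\
I_0^t&=0.003499-0.003481=1.8\cdot10^{-5},
\end{align*}
where the two numbers in each line are the two terms of (\ref{rule}). Every omitted power or state weighs at least seven times more in $I_0$ than in $I_1$. Divided by seven, all three discrepancies lie within the errors quoted in (\ref{moments}).

\section{Comparison with previous estimates}

Inserting the second row of table~2 in eqs.~(\ref{ratios}) and (\ref{rt}), with the errors (\ref{moments}), we obtain table~3. We also find
\begin{equation}
M\xi_{2,+}=0.989456(2),\qquad M\xi_{2,-}=0.50661(2),\qquad \chi_t/\chi_l=0.05536(5).
\end{equation}

\begin{table}[htb]
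\centering
\begin{tabular}{|c|l|l|l|}
\hline
Ratio & this work & two kinks & Monte Carlo~\cite{ctv}\\
\hline
$R_\chi$ & 3.92706(14) & 4.013 & 3.14(70)\\
$R_\xi$ & 1.95311(6) & 1.935 & 2.19(26)\\
$R_1$ & 0.47534(4) & 0.4539 & 0.68(13)\\
$R_2$ & 0.489352(3) & 0.4845 & 0.44(13)\\
$R_c^+$ & 0.0204890(1) & 0.0204 & 0.021(5)\\
$R_c^-$ & 0.0052174(2) & 0.0051 & 0.0068(9)\\
$R_\xi^+$ & 0.2046205(4) & 0.2052 & 0.220(20)\\
$R_\xi^-$ & 0.104767(3) & 0.1060 & 0.100(10)\\
$R_T$ & 0.12956(2) & 0.129 & --\\
\hline
\end{tabular}
\caption{\sl The universal amplitude ratios. The two-kink values are those of~\cite{dc} as tabulated in~\cite{ctv}, except for $R_T$, which is from~\cite{dbc}.}
\end{table}

The states beyond two kinks increase the high temperature susceptibility by $0.6\%$ and the longitudinal one by $2.8\%$. This is why the largest corrections appear in $R_\chi$, $R_c^-$ and $R_1$. All three move towards the Monte Carlo values of~\cite{ctv}, but cover only about a tenth of the distance.

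The Baxter--Wu estimates of $R_\chi$~\cite{sj,mps} agree with our result. The series estimates $R_\chi=3.5(4)$ and $R_T=0.11(4)$~\cite{eg} lie within about one quoted error of it.

The values $R_\chi=6.49(44)$ and $R_T=0.154(12)$ of~\cite{sbb} are not confirmed. It was suggested there that the two-kink approximation might be responsible for the disagreement. We find that it changes $R_\chi$ by only $2.2\%$, and that the correction goes in the opposite direction.

\section{Concluding remarks}

We have determined the eight amplitude combinations of~\cite{ctv} with estimated relative errors below $10^{-4}$, and the transverse ratio with a similar precision. The calculation satisfies four checks:
\begin{itemize}
\item The two-kink truncation reproduces the values of~\cite{dc,dbc}.
\item The poles of eq.~(\ref{ope}) cancel at $w=0,\pm1$ in all the orders kept.
\item The moments are stable when $\tau$ changes by a factor four.
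\item The three exact moments (\ref{exact}) are reproduced within $2\cdot10^{-5}$.
\end{itemize}

Two limitations remain. To turn our errors into rigorous bounds one would need a bound on the remainder of (\ref{ope}), which we do not have. Moreover, our numbers refer to the limit $t\to0$, which the square lattice Potts model approaches with logarithmic corrections. In fits of lattice data the ratios can now be held fixed, so that the data may be used to study these corrections.

\end{document}
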